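# A Short Proof of Sparse and Low-Rank Recovery in White-Box Adversarial Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Woodruff showed, assuming exponential hardness of the Short Integer Solution (SIS) problem, that a streaming algorithm whose entire state is public can recover a $k$-sparse vector in $\tilde O(k)$ bits, or a rank-$k$ matrix in $\tilde O(nk)$ bits, and can report when its input has no such structure. We give an elementary proof of both theorems, with polynomial running time and against the same adversaries. The proof quotes no recovery theorem and uses no convex programming, concentration inequality, or enumeration of candidates. Its main step is a three-line identity: each entry of a rank-$k$ matrix, outside $k$ rows and $k$ columns, can be predicted from the entries above and to the left of it.

## 1 Introduction

In a turnstile stream, a vector $x\in\mathbb Z^N$ starts at zero and receives $\mathrm{poly}(n)$ updates $x_i\leftarrow x_i+\delta$. Its entries always lie in $[-M,M]$, where $M\le\mathrm{poly}(n)$. We take $N=n$ for vectors and $N=n^2$ for $n\times n$ matrices.

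When the stream is fixed in advance, a random fingerprint can confirm that a proposed answer equals $x$. An adversary who sees the fingerprint's randomness can defeat this test, which motivates the following model.

### 1.1 The White-box Adversarial Streaming Model

**Definition 1.1** ([ABJ+22])**.** A *white-box adversary* chooses each update after seeing all earlier states, random bits, and answers of the algorithm. The algorithm is *robust against time $\mathcal T$* if every such adversary running in time $\mathcal T$ has negligible probability of ever causing a wrong answer.

**Notation:** Negligible means $n^{-\omega(1)}$, and $\tilde O$ hides powers of $\log n$. As in [FW23], space is the size of the state kept between updates. Remarks 3.3 and 4.3 show that our recovery bounds also cover the memory used to answer a query.

### 1.2 Random Oracle Model

We keep the setting of [FW23]. Both players can read a shared table of independent uniform values, and this table is not charged to the algorithm's space. We use it for one matrix, in Lemma 2.3.

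### 1.3 Our Contributions

We reprove the two main recovery theorems of Feng and Woodruff [FW23, Theorems 1.3 and 1.4], in the strongest forms given there [FW23, Theorems 3.4 and 4.2]. Table 1 compares the proofs.

| Step | [FW23] | Other earlier work | This paper |
|---|---|---|---|
| Checking a candidate | An enumeration lemma for each input family | Direct reduction [FJW24] | That reduction, used once |
| Sparse decoding | Quoted compressed sensing theorem | Prony's method | That method, proved in a paragraph |
| Low-rank decoding | Random measurements and nuclear norm minimization [RFP10] | Partial echelon forms [FS12], or codes over extension fields [Gab85] | The identity $ac=aBb=rb$ |

*Table 1: Ingredients of the proofs.*

**Theorem 1.2** (Informal)**.** *If SIS is exponentially hard and $k\ge n^{\Omega(1)}$, then $\tilde O(k)$ bits and polynomial time suffice, in the random oracle model, to robustly recover a $k$-sparse vector or report that the input is not $k$-sparse.*

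The plan of decoding a candidate and then checking it with an SIS hash is from [FW23], and the recent monograph [WZ26, Section 6.2.2] follows it too. Feng, Jain, and Woodruff [FJW24] observed that the security reduction can run the decoder instead of enumerating candidates. They also noted that MDS codes can supply the sparse decoder. The decoder we use goes back to Prony [Pro95], so the ingredients of Theorem 1.2 are known. We prove them in full, and they are all we need for matrices apart from one further lemma.

**Theorem 1.3** (Informal)**.** *If SIS is exponentially hard, then $\tilde O(nk)$ bits and polynomial time suffice, in the random oracle model, to robustly recover an $n\times n$ matrix of rank at most $k$ or report that its rank is larger.*

The main simplification is in this theorem. The proof in [FW23] rests on the restricted isometry analysis of nuclear norm minimization [RFP10] and on the ellipsoid method.

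The work closest to ours is by Roth [Rot91], who proposed sketching a matrix one antidiagonal at a time, and by Forbes and Shpilka [FS12, Theorem 7.19], who decode such sketches by sparse recovery. We use their measurements. Their decoder keeps the partly recovered matrix in a partial echelon form, and the analysis must maintain this form and track the effect of row operations on the measurements.

Lemma 4.1 replaces that analysis. Each entry is guessed separately, the matrix is never transformed, and the only invariant is that the entries found so far are correct. The identity in the lemma is the familiar vanishing of a generalized Schur complement (see, e.g., [CHM74]). Our contribution is the observation that this identity alone reduces low-rank recovery to sparse recovery.

## 2 Preliminaries

### 2.1 Short Integer Solution Problem

**Definition 2.1** ([Ajt96])**.** In $\mathsf{SIS}(\lambda,m,q,\beta)$, the input is a uniform matrix $A\in\mathbb Z_q^{\lambda\times m}$. A solution is a non-zero $z\in\mathbb Z^m$ with $Az\equiv0\pmod q$ and $\|z\|_2\le\beta$.

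### 2.2 SIS Hardness Assumption

**Assumption 2.2.** For each constant integer $e\ge1$, there are a modulus $q\le\mathrm{poly}(\lambda)$ and a constant $\gamma>0$ such that algorithms running in time $2^{\gamma\lambda}$ solve $\mathsf{SIS}(\lambda,\lambda^e,q,\lambda^e)$ with probability negligible in $\lambda$.

This is Assumption 2.3 of [FW23] as it is applied there, namely to whichever polynomial width and norm bound the stream requires. That paper assumes hardness for time $o(2^\lambda)$, which is more than we need.

Let $\mathcal F\subseteq\{-M,\dots,M\}^N$. A *decoder* for $\mathcal F$ is a deterministic streaming algorithm that always runs in $\mathrm{poly}(n)$ time and outputs $x$ whenever $x\in\mathcal F$. On other inputs it may output anything.

**Lemma 2.3.** *Let $n^c\le s\le\mathrm{poly}(n)$ for a constant $c>0$. Suppose that $\mathcal F$ has a polynomial-time membership test and a decoder using $\tilde O(s)$ bits. Under Assumption 2.2, in the random oracle model, there is an algorithm robust against time $n^s$ that outputs $x$ if $x\in\mathcal F$ and None otherwise. It uses $\tilde O(s)$ bits and $\mathrm{poly}(n)$ time.*

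*Proof.* Fix a constant $e$ such that $s^e\ge\max(N,2M\sqrt N)$. Take $q,\gamma$ from Assumption 2.2, and put $\lambda=\lceil Cs\log n\rceil$ for a large constant $C$. Read $A\in\mathbb Z_q^{\lambda\times N}$ from the oracle. Alongside the decoder, maintain $Ax\bmod q$, which takes $\tilde O(s)$ bits. On a query, let $y$ be the decoder's output. Answer $y$ if $y\in\mathcal F$ and $Ay\equiv Ax\pmod q$, and answer None otherwise.

If $x\in\mathcal F$, the answer is correct. If $x\notin\mathcal F$, a wrong answer is some $y\in\mathcal F$ with $Ay\equiv Ax$. Then $z=x-y$ satisfies
$$z\ne0,\qquad Az\equiv0\pmod q,\qquad \|z\|_2\le2M\sqrt N\le\lambda^e .$$

An adversary therefore yields an SIS solver. The solver uses the first $N$ columns of its input as $A$, samples other oracle values as needed, and simulates the game while storing $x$. At the first wrong answer it outputs $z$, padded with zeros. This takes time $n^{O(s)}\le2^{\gamma\lambda}$ for large $C$. (A uniform solver can guess the stream parameters, at a polynomial loss in success probability.) So the adversary's success probability is negligible in $\lambda$, and hence in $n$. ∎

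It remains to construct decoders. Fix a prime $p$ with $\max(n,2M)<p\le\mathrm{poly}(n)$. The decoders work over $\mathbb F_p$ and lift their outputs to integers in $(-p/2,p/2)$. Since $p>2M$, recovering $x\bmod p$ recovers $x$.

## 3 Vector Recovery

### 3.1 $k$-Sparse Recovery Algorithm

For $z\in\mathbb F_p^n$, define the power sums $s_t(z)=\sum_{i=1}^n z_i\,i^t$.

**Lemma 3.1** (Prony's method)**.** *A $k$-sparse $z\in\mathbb F_p^n$ can be computed from $s_0(z),\dots,s_{2k-1}(z)$ in deterministic $\mathrm{poly}(n,k)$ time.*

*Proof.* For $g\in\mathbb F_p[T]$, put $L(g)=\sum_i z_i\,g(i)$. The given sums determine $L(g)$ whenever $\deg g<2k$. Find a non-zero polynomial $Q$ of degree at most $k$ with
$$L(T^tQ)=0\qquad(0\le t<k).\tag{1}$$
One exists because (1) consists of $k$ homogeneous linear equations in $k+1$ unknowns.

The polynomial $Q$ vanishes on the support $S$ of $z$. Indeed, for $i\in S$, the polynomial $g=\prod_{j\in S\setminus\{i\}}(T-j)$ has degree less than $k$. So $0=L(gQ)=z_i\,g(i)\,Q(i)$, while $z_i\,g(i)\ne0$.

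For each $i\in[n]$, obtain $Q_i$ from $Q$ by dividing out every factor $T-i$. Then $Q_i$ vanishes on $S\setminus\{i\}$ but not at $i$, and so
$$z_i=L(Q_i)/Q_i(i).\tag{2}$$
The right side is computable because $\deg Q_i\le k<2k$. ∎

**Theorem 3.2.** *Let $c>0$ be a constant and let $n^c\le k\le n$. Under Assumption 2.2, in the random oracle model, there is a streaming algorithm robust against time $n^k$ that outputs $x$ if it is $k$-sparse and None otherwise. It uses $\tilde O(k)$ bits and $\mathrm{poly}(n)$ time.*

> **Algorithm 1: Sparse decoder**
>
> 1. Keep counters $s_0,\dots,s_{2k-1}\in\mathbb F_p$, initially zero.
> 2. On the update $x_i\leftarrow x_i+\delta$, add $\delta\,i^t$ to each $s_t$.
> 3. On a query, solve (1) and output the vector given by (2).

*Proof.* Algorithm 1 stores $O(k\log n)$ bits and runs in polynomial time on every input. By Lemma 3.1, it is a decoder for the $k$-sparse vectors in $\{-M,\dots,M\}^n$. Apply Lemma 2.3 with $s=k$. ∎

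**Remark 3.3** (Memory during a query)**.** System (1) can be solved in $O(k\log n)$ bits by Euclid's algorithm, as in [SKHN75]. Put $P=\sum_{t<2k}s_tT^{2k-1-t}$. For $t<k$, the coefficient of $T^{2k-1-t}$ in $QP$ is $L(T^tQ)$. Thus (1) says that $QP\bmod T^{2k}$ has degree less than $k$.

The extended Euclidean algorithm on $R_{-1}=T^{2k}$ and $R_0=P$ produces remainders $R_j\equiv U_jP\pmod{T^{2k}}$ with $\deg U_j=2k-\deg R_{j-1}$. Take $Q=U_j$ for the first $j$ with $\deg R_j<k$, storing only the last two steps. Since $L(Q)=0$, the vector (2) is supported on the roots of $Q$. It can therefore be stored and checked in $\tilde O(k)$ bits.

### 3.2 Applications of $k$-Sparse Recovery

The $\ell_0$ estimate of [FW23] follows as it does there. For a constant $0<\varepsilon<1$, take $k=\lceil n^{1-\varepsilon}\rceil$. Either we recover $x$, or $k<\|x\|_0\le n$ and $k$ is an $n^\varepsilon$-approximation to $\|x\|_0$.

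## 4 Matrix Recovery

### 4.1 Low-Rank Matrix Recovery

Let $X$ be an $n\times n$ matrix over a field. For a position $(i,j)$, write the submatrix on the first $i$ rows and first $j$ columns as
$$\begin{pmatrix}B&c\\ r&X_{ij}\end{pmatrix}.$$
The *guess* for $X_{ij}$ is $rb$, where $b$ is any solution of $Bb=c$. If there is no solution, the guess is $0$. Blocks may be empty, and an empty sum is $0$.

*Antidiagonal* $d$ is the set of positions with $i+j=d$. The guess for a position uses only entries on earlier antidiagonals.

**Lemma 4.1.** *If $\operatorname{rank}X\le k$, then at most $2k$ guesses on each antidiagonal are wrong.*

*Proof.* Call a row *new* if it is not in the span of the earlier rows, and likewise for columns. At most $k$ rows and $k$ columns are new, and each meets an antidiagonal at most once. So it suffices to show that the guess at $(i,j)$ is right when neither row $i$ nor column $j$ is new.

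Since column $j$ is not new, $Bb=c$ has a solution. Since row $i$ is not new, there is a row vector $a$ with $r=aB$ and $X_{ij}=ac$. For every solution $b$,
$$X_{ij}=ac=aBb=rb.\qquad∎$$

**Theorem 4.2.** *Let $1\le k\le n$. Under Assumption 2.2, in the random oracle model, there is a streaming algorithm robust against time $n^{nk}$ that outputs its $n\times n$ input $X$ if $\operatorname{rank}X\le k$ and None otherwise. It uses $\tilde O(nk)$ bits and $\mathrm{poly}(n)$ time.*

We view antidiagonal $d$ of $X\bmod p$ as the vector $x^{(d)}\in\mathbb F_p^n$ with $x^{(d)}_i=X_{i,d-i}$. Positions outside the matrix, and their guesses, are $0$.

> **Algorithm 2: Low-rank decoder**
>
> 1. Maintain $s_t(x^{(d)})$ for $2\le d\le2n$ and $0\le t<4k$. The update $X_{ij}\leftarrow X_{ij}+\delta$ adds $\delta\,i^t$ to each $s_t(x^{(i+j)})$.
> 2. On a query, for $d=2,\dots,2n$:
>    - Form the vector $g$ of guesses for antidiagonal $d$ from the antidiagonals already found.
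>    - Apply Lemma 3.1, with sparsity $2k$, to the sums $s_t(x^{(d)})-s_t(g)$. Call the result $z$.
>    - Record $g+z$ as antidiagonal $d$.
> 3. Output the recorded matrix.

*Proof.* Algorithm 2 stores fewer than $8nk$ field elements and runs in polynomial time on every input.

Suppose $X$ has rank at most $k$ over $\mathbb Q$. All its minors of order $k+1$ vanish, so its rank over $\mathbb F_p$ is also at most $k$. If the antidiagonals before $d$ were found correctly, then $x^{(d)}-g$ is $2k$-sparse by Lemma 4.1. Its power sums are $s_t(x^{(d)})-s_t(g)$, so Lemma 3.1 gives $g+z=x^{(d)}$. By induction on $d$, the output is $X$.

Thus Algorithm 2 is a decoder for the matrices in $\{-M,\dots,M\}^{n\times n}$ of rank at most $k$ over $\mathbb Q$. Gaussian elimination over $\mathbb Q$ tests membership in this family in polynomial time. Apply Lemma 2.3 with $s=nk$. ∎

**Remark 4.3** (Memory during a query)**.** The decoder of [FW23] solves a convex program in $n^2$ variables. Although the theorem does not require it, ours can be run in $\tilde O(nk)$ bits throughout.

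Before stage $d$, column $j$ is known in the rows $i<d-j$, so earlier columns are known in at least those rows. Call column $j$ *basic* if, on those rows, it is not a combination of earlier columns. Basic columns are new, so we may answer None if more than $k$ appear. By induction on $j$, the known part of every other column is a combination of the basic columns to its left.

Store the known parts of the basic columns, and at most $k$ coefficients for each other column. This table gives every known entry. It also gives the guesses: the stored coefficients are a valid $b$, and for a basic column no $b$ exists. The next table is built from left to right by solving systems of at most $n$ equations in $k$ unknowns.

For the membership test, first check that the lifted entries lie in $[-M,M]$. Every minor is then at most $(nM)^n$ in absolute value. A non-zero minor therefore stays non-zero modulo one of the first $\lfloor n\log_2(nM)\rfloor+1$ primes. Test that the rank is at most $k$ modulo each of these primes, by scanning the rows and keeping at most $k+1$ independent ones.

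### 4.2 Applications of Low-Rank Matrix Recovery

Theorem 4.2 decides whether $\operatorname{rank}X\le k$, which is the rank decision result of [FW23].

It also gives their matching result. If a graph has no matching larger than $k$, the endpoints of a maximal matching form a vertex cover of size at most $2k$. The adjacency matrix is then supported on $2k$ rows and $2k$ columns, so it has rank at most $4k$. With parameter $\min(4k,n)$, Theorem 4.2 therefore either shows that a matching larger than $k$ exists, or returns the graph, in which a maximum matching can be found offline.

## 5 Conclusion

Both recovery theorems follow from three short arguments: a wrong answer is an SIS solution, $2k$ power sums determine a $k$-sparse vector, and each antidiagonal of a rank-$k$ matrix can be guessed with at most $2k$ errors. Since the decoders are deterministic, sparse and low-rank inputs are always recovered, and the hardness assumption is needed only to reject other inputs.

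We have not treated the separate robust PCA and tensor theorems of [FW23]. It would be interesting to know whether a similar guessing rule exists in those settings.

## References

- **[ABJ+22]** M. Ajtai, V. Braverman, T. S. Jayram, S. Silwal, A. Sun, D. P. Woodruff, and S. Zhou. The white-box adversarial data stream model. PODS 2022. arXiv:2204.09136.
- **[Ajt96]** M. Ajtai. Generating hard instances of lattice problems. STOC 1996.
- **[CHM74]** D. Carlson, E. Haynsworth, and T. Markham. A generalization of the Schur complement by means of the Moore–Penrose inverse. *SIAM J. Appl. Math.* 26, 1974.
- **[FJW24]** Y. Feng, A. Jain, and D. P. Woodruff. Fast white-box adversarial streaming without a random oracle. arXiv:2406.06808, 2024.
- **[FS12]** M. A. Forbes and A. Shpilka. On identity testing of tensors, low-rank recovery and compressed sensing. STOC 2012. arXiv:1111.0663.
- **[FW23]** Y. Feng and D. P. Woodruff. Improved algorithms for white-box adversarial streams. arXiv:2307.03529, 2023.
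- **[Gab85]** E. M. Gabidulin. Theory of codes with maximum rank distance. *Problems Inform. Transmission* 21, 1985.
- **[Pro95]** G. R. de Prony. Essai expérimental et analytique. *J. École Polytechnique* 1, 1795.
- **[RFP10]** B. Recht, M. Fazel, and P. A. Parrilo. Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization. *SIAM Review* 52, 2010.
- **[Rot91]** R. M. Roth. Maximum-rank array codes and their application to crisscross error correction. *IEEE Trans. Inform. Theory* 37, 1991.
- **[SKHN75]** Y. Sugiyama, M. Kasahara, S. Hirasawa, and T. Namekawa. A method for solving key equation for decoding Goppa codes. *Information and Control* 27, 1975.
- **[WZ26]** D. P. Woodruff and S. Zhou. The adversarial robustness of sketching and streaming algorithms. arXiv:2607.14432, 2026.
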